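\documentclass[12pt,a4paper]{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\echemAV{\ensuremath{\overline{E}_{\rm chem}}}
\def\tsub{\theta_{\rm sub}}
\def\tc{\theta_{\rm c}}
\def\Nv{N_{\rm v}}

\begin{document}
\begin{frontmatter}

\title{Onset of Subsurface Adsorption of Oxygen on Stepped Ag($n$10) Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coverage at which atomic oxygen starts to occupy subsurface sites on Ag($n$10) surfaces is determined analytically, for a lattice gas built from published density functional energies. All arrangements of the atoms, of any periodicity, are compared. We prove that the threshold is $\lceil n/2\rceil/n$~ML (for $n=3$ this is only a lower bound). It is thus $1/2$~ML on Ag(410) as well as on Ag(210), and beyond it every added atom goes under the step until that row of sites is full. The opposite results reported so far for the two surfaces lie on the two sides of this common threshold. For even $n$ the threshold is not shifted by many-body corrections within explicit bounds, and its thermal rounding is exponentially small. These statements are exact for the model. Their application to silver rests on the bounds, which we test against published energies for three surfaces, but not by new calculations.
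\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:Intro}

Silver catalyses the epoxidation of ethylene, and oxygen lodged under the outermost metal layer has long been suspected of taking part in this reaction \cite{vanSanten}. Since real catalysts are rich in steps, one would like to know how much oxygen a stepped surface must hold before any of it goes subsurface, and how this amount depends on the width of the terraces.

Molecular beam and HREEL experiments have addressed Ag(410) \cite{Savio01} and Ag(210) \cite{Vattuone03}. A loss at 56~meV, seen on Ag(210) only, was assigned to subsurface oxygen. Later studies of Ag(210) followed this species by photoemission \cite{Savio06}, and reported its stabilisation by carbonates \cite{Savio07} and the nucleation of an AgO-like structure with oxygen in octahedral sites \cite{Savio08}.

The closest theoretical work is that of Kokalj {\it et al.} \cite{Kokalj}. Using density functional theory (DFT), they added one atom per ($2\times1$) cell to an oxygen-decorated step. The octahedral subsurface site was preferred to an on-surface site on Ag(210) at $3/4$~ML, but not on Ag(410) at $3/8$~ML. They traced the difference to the coverage and to the terrace sites of Ag(410), and left other coverages open. The same group studied the on-surface phases \cite{Bonini04} and found a 55~meV mode in the mixed structure on Ag(210) \cite{Bonini05}. Threshold coverages have been estimated for close-packed surfaces, from small sets of ordered structures \cite{Todorova02,Li03,Todorova05} and from Monte Carlo simulations of a lattice gas \cite{Mize}. To our knowledge none has been determined for an Ag($n$10) surface.

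In this work we obtain the threshold for this family of surfaces, within a lattice gas and with no restriction on the unit cell. Lattice gases on terraces have been studied before for on-surface adsorption \cite{Albano,Phares}. Our proof uses the familiar idea of writing the energy as a sum of terms that can be minimised simultaneously, and of bounding corrections by the number of defects \cite{HS}.

\section{Computational Details}
\label{sec:Method}

No new electronic-structure calculation or simulation is reported. The input consists of the chemisorption energies per O atom, \echemAV, of Table~\ref{tab:echem}. They are measured from the clean surface and half an O$_2$ molecule.

\begin{table}
\begin{center}
\caption{Published DFT energies, and the quantities $R$, $D$ and $\Nv$ defined in the text. The latter refer to a ($2\times1$) cell on the stepped surfaces and to a ($2\times2$) cell on Ag(100), or ($3\times3$) at $1/9$~ML. Starred values follow from the energy differences stated in Sec.~III\,A of Ref.~\cite{Bonini04}, with T$_2$ on Ag(410) and A on Ag(210) as the second most stable configurations. On Ag(410), $R$ is evaluated taking $E(C,0)=H(C)$. Energies are in eV.}
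\label{tab:echem}
\small
\def\arraystretch{0.95}
\begin{tabular}{l l l r c r r r}
\hline
Surface & $\theta$ (ML) & Configuration & \echemAV & Ref. & $R$ & $D$ & $\Nv$\\
\hline
Ag(410) & 1/8 & A & $-0.75$ & \cite{Bonini04} & $0.11$ & 10 & 1\\
 & & T$_1$ & $-0.80$ & \cite{Bonini04} & $0$ & 8 & 2\\
 & & T$_2$ & $-0.83$ & \cite{Bonini04} & $-0.03$ & 8 & 2\\
 & 1/4 & A--A & $-0.86^*$ & \cite{Bonini04} & $0$ & 8 & 0\\
 & & A--T$_1$ & $-0.59$ & \cite{Bonini04} & $0.165$ & 8 & 1\\
 & & A--T$_2$ & $-0.80$ & \cite{Bonini04} & $0.06$ & 6 & 1\\
 & 3/8 & A--A + T$_1$ & $-0.63$ & \cite{Kokalj} & $0$ & 8 & 0\\
 & & A--A + B & $-0.68$ & \cite{Kokalj} & $0$ & 6 & 0\\
 & & A--A + \textsc{Octa} & $-0.55$ & \cite{Kokalj} & & & \\
\hline
Ag(210) & 0 & clean & & & $-0.12$ & 4 & 2\\
 & 1/4 & A & $-0.68$ & \cite{Kokalj} & $0.06$ & 2 & 1\\
 & & \textsc{Octa} & $-0.07$ & \cite{Kokalj} & $-0.17$ & 4 & 2\\
 & & \textsc{Tetra} & $-0.14$ & \cite{Kokalj} & & & \\
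 & 1/2 & A--A & $-0.80^*$ & \cite{Bonini04} & $0$ & 0 & 0\\
 & & A--B & $-0.56^*$ & \cite{Bonini04} & $-0.375$ & 2 & 1\\
 & 3/4 & A--A + B & $-0.40$ & \cite{Kokalj} & $0.09$ & 2 & 0\\
 & & A--A + \textsc{Octa} & $-0.54$ & \cite{Kokalj} & $0$ & 0 & 0\\
\hline
Ag(100) & 0 & clean & & & $-0.18$ & 8 & \\
 & 1/9 & hollow & $-0.72$ & \cite{Gajdos} & $-0.325$ & 14 & \\
 & 1/4 & hollow & $-0.80$ & \cite{Gajdos} & $-0.18$ & 4 & \\
 & 1/2 & hollow & $-0.71$ & \cite{Gajdos} & $0$ & 0 & \\
 & 3/4 & hollow & $-0.20$ & \cite{Gajdos} & $0.36$ & 4 & \\
 & 1 & hollow & $-0.14$ & \cite{Gajdos} & $-0.06$ & 8 & \\
\hline
\end{tabular}
\end{center}
\end{table}

The Ag($n$10) crystal, $n\ge2$, consists of the points $(a/2)(i,j,k)$ with $i+j+k$ even and $\ell=ni+j\ge0$. The index $i$ labels the terraces, $k$ runs along the steps, and $\ell$ numbers the rows of a terrace from its edge. The adsorption sites derive from the points with $i+j+k$ odd. Row $\ell=0$ contains the step-edge sites A, rows $1,\dots,n-2$ the terrace sites T$_\ell$, and row $n-1$ the sites B at the foot of the next step. Row $n$ lies directly under the Ag atoms of that step and contains the octahedral subsurface sites (\textsc{Octa}). Other subsurface sites, such as the tetrahedral ones (\textsc{Tetra}), may be included; we call $z$ the total number of subsurface sites per ($1\times1$) cell.

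The on-surface sites of a terrace form a strip of a square lattice, in which $(\ell,k)$ is joined by a {\it bond} to $(\ell\pm1,k\pm1)$. Each A site also has one nearest neighbour B across the step. The on-surface nearest neighbours of an \textsc{Octa} site are two A sites, two B sites and one site of row~1.

We take a periodic surface of $M$ ($1\times1$) cells, at least two cells long in the step direction. The on-surface and subsurface occupations are $\sigma$ and $\eta$, with $|\sigma|$ and $|\eta|$ atoms, and $N=|\sigma|+|\eta|$. The total chemisorption energy, relaxation included, is $E(\sigma,\eta)$. The coverages are $\theta=\langle N\rangle/nM$ and $\tsub=\langle|\eta|\rangle/nM$. At $T=0$ the average is over a {\it ground state}, that is, a mixture of configurations of lowest mean energy at the given $\theta$. This is the usual common-tangent construction. At $T>0$ the average is grand-canonical, with weight $\exp(-\Omega/k_{\rm B}T)$, where $\Omega=E-\mu N$.

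Let $C$ be the c($2\times2$) overlayer in which the even on-surface rows are full and the odd ones empty. It is A--A on Ag(210), and A--A + T$_2$--T$_2$ on Ag(410). It contains $N_C=nM\tc$ atoms, with
\begin{equation}
\tc=\frac{\lceil n/2\rceil}{n}.
\label{eq:tc}
\end{equation}

The leading part of the on-surface energy is
\begin{equation}
H(\sigma)=\sum_x\varepsilon_{\ell(x)}\sigma_x+\frac U2\sum_{{\rm bonds}\ xy}\sigma_x\sigma_y .
\end{equation}
We fix its parameters from Ag(410) alone. The A--A and T$_1$ entries give $\varepsilon_{\rm A}=-0.86$~eV and, for all terrace rows, $\varepsilon_{\rm T}=-0.80$~eV. The energy needed to insert an atom in site X on the decorated surface is $3\echemAV(\mbox{A--A+X})-2\echemAV(\mbox{A--A})$. For X = B, T$_1$ and \textsc{Octa} this gives, respectively,
\begin{equation}
\varepsilon_{\rm B}=-0.32~{\rm eV},\qquad \varepsilon_{\rm T}+U=-0.17~{\rm eV},\qquad s=0.07~{\rm eV},
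\end{equation}
so that $U=0.63$~eV. We call {\it pair model} the lattice gas with \textsc{Octa} as the only subsurface site and
\begin{equation}
E=H(\sigma)+s|\eta|-V'\sum(1-\sigma_{\rm A})\sigma_{\rm B}+W(\sigma,\eta).
\label{eq:pair}
\end{equation}
The sum runs over the A--B pairs across a step, whose repulsion is $V'\ge0$. An isolated B atom, of energy $\varepsilon_{\rm B}-V'$, is less stable than an isolated A atom ($-0.75$~eV) \cite{Bonini04}, so we allow any $V'<0.43$~eV. The term $W\ge0$ consists of pair repulsions, of arbitrary strength, between an \textsc{Octa} atom and its nearest neighbours in rows $1$ and $n-1$.

DFT energies are not pairwise additive, and we therefore carry out the proof for a general $E$. Define the remainder $R$ by
\begin{equation}
E(\sigma,\eta)-E(C,\eta)=H(\sigma)-H(C)+R(\sigma,\eta).
\label{eq:R}
\end{equation}
A bond is a {\it defect} if its two sites are both full or both empty. Let $D(\sigma)$ be the number of defects and $\Nv(\sigma)$ the number of vacant A sites; both vanish for $C$. We use three hypotheses.
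\begin{itemize}
\item[(H1)] $R(\sigma,0)\ge-\kappa D-\lambda\Nv$ for all $\sigma$, with constants $\kappa,\lambda\ge0$.
\item[(H2)] $E(\sigma,\eta)-E(\sigma,0)\ge s_-|\eta|$ for all $\sigma$ and $\eta$.
\item[(H3)] Some trial configuration with $N_C+\rho M$ atoms, $\rho>0$, has energy at most $E(C,0)+s_+\rho M$.
\end{itemize}
We say that they hold in {\it strong form} if the bound in (H1) holds for $R(\sigma,\eta)$ with any $\eta$, and the trial configuration has $\sigma=C$. Positive contributions to $R$ are not restricted, and the interactions among subsurface atoms are restricted only by (H2) and (H3).

\section{Results and Discussion}
\label{sec:Results}

We begin with an observation that needs no model. On Ag(210), \echemAV\ changes from $-0.07$~eV for \textsc{Octa} to $-0.54$~eV for A--A + \textsc{Octa}, which was read in Ref.~\cite{Kokalj} as a stabilisation of the subsurface site by adatoms. The second number, however, is an average over three atoms. The insertion energy of the subsurface atom is $3(-0.54)-2(-0.80)=-0.02$~eV, close to the value without adatoms (which was obtained with a thinner slab). The adatoms preserve the geometry of the site, but these data show no gain in its binding. What decides the onset is how the cost of the competing on-surface arrangements grows with coverage.

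Let us bound this cost for all arrangements at once. Call {\it slice} the set of on-surface sites of one terrace that lie in two consecutive (001) planes, $k$ and $k+1$. A slice is a zigzag chain with one site in each row. There are $2M$ slices; every site belongs to two of them and every bond to exactly one. If $\tau=(\tau_0,\dots,\tau_{n-1})$ is the occupation of a slice, we therefore have the identity
\begin{align}
H-\kappa D-\lambda\Nv&=\frac12\sum_{\rm slices}h(\tau),\label{eq:slices}\\
h(\tau)&=\sum_{\ell=0}^{n-1}\varepsilon_\ell\tau_\ell+\sum_{\ell=0}^{n-2}\left(U\tau_\ell\tau_{\ell+1}-2\kappa\,\delta_{\tau_\ell,\tau_{\ell+1}}\right)-\lambda(1-\tau_0).\nonumber
\end{align}
In $C$ every slice has the occupation $c=(1,0,1,0,\dots)$. The rows in which $\tau$ differs from $c$ form maximal intervals $[p,q]$, which we call {\it blocks}. No term of $h$ involves two blocks, and inside a block full and empty sites still alternate. Hence $h(\tau)-h(c)$ is the sum over the blocks of
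\begin{equation}
w_{pq}=\sum_{\ell=p}^q(-1)^{\ell+1}\varepsilon_\ell+b_p+b'_q .
\label{eq:w}
\end{equation}
Here $b_0=-\lambda$ and $b'_{n-1}=0$. Every other end term equals $U-2\kappa$ if its index is odd (two adjacent full sites) and $-2\kappa$ if it is even (two adjacent empty sites).

A block changes the number of atoms in the slice by $\nu_{pq}=+1$ if $p$ and $q$ are odd, by $-1$ if both are even, and by $0$ otherwise. Equations (\ref{eq:R})--(\ref{eq:w}) and (H1) now give
\begin{equation}
\Omega(\sigma,\eta)-\Omega(C,\eta)\ \ge\ \frac12\sum_{\rm slices}\ \sum_{\rm blocks}\left(w_{pq}-\mu\nu_{pq}\right)
\label{eq:master}
\end{equation}
for $\eta=0$, and for every $\eta$ in the strong form. Define
\begin{equation}
\mu_+=\min_{\nu_{pq}=1}w_{pq},\qquad \mu_-=-\min_{\nu_{pq}=-1}w_{pq},\qquad w_0=\min_{\nu_{pq}=0}w_{pq}.
\end{equation}
If $w_0>0$ and $\mu_-<\mu<\mu_+$, every block contributes a positive amount to Eq.~(\ref{eq:master}), and $C$ is the only optimal overlayer. For $R=\kappa=\lambda=0$ this interval cannot be enlarged, because any block can be repeated in all slices. The terrace energies cancel in pairs in Eq.~(\ref{eq:w}), so that only the eleven values of Table~\ref{tab:blocks} occur, however wide the terrace is.

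\begin{table}
\begin{center}
\caption{Block energies from Eq.~(\ref{eq:w}). On narrow terraces some of the types do not occur.}
\label{tab:blocks}
\small
\def\arraystretch{1.0}
\begin{tabular}{l l r l l}
\hline
 & Block & $\nu_{pq}$ & Contribution of $H$ & $w_{pq}$ (eV)\\
\hline
$q<n-1$ & $p,q$ odd & $1$ & $\varepsilon_{\rm T}+2U$ & $0.46-4\kappa$\\
 & $p>0$, $p+q$ odd & $0$ & $U$ & $0.63-4\kappa$\\
 & $p>0$, $p,q$ even & $-1$ & $-\varepsilon_{\rm T}$ & $0.80-4\kappa$\\
 & $p=0$, $q$ odd & $0$ & $\varepsilon_{\rm T}-\varepsilon_{\rm A}+U$ & $0.69-2\kappa-\lambda$\\
 & $p=0$, $q$ even & $-1$ & $-\varepsilon_{\rm A}$ & $0.86-2\kappa-\lambda$\\
\hline
$q=n-1$, & $p$ odd & $1$ & $\varepsilon_{\rm B}+U$ & $0.31-2\kappa$\\
$n$ even & $p>0$ even & $0$ & $\varepsilon_{\rm B}-\varepsilon_{\rm T}$ & $0.48-2\kappa$\\
 & $p=0$ & $0$ & $\varepsilon_{\rm B}-\varepsilon_{\rm A}$ & $0.54-\lambda$\\
\hline
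$q=n-1$, & $p$ odd & $0$ & $\varepsilon_{\rm T}-\varepsilon_{\rm B}+U$ & $0.15-2\kappa$\\
$n$ odd & $p>0$ even & $-1$ & $-\varepsilon_{\rm B}$ & $0.32-2\kappa$\\
 & $p=0$ & $-1$ & $\varepsilon_{\rm T}-\varepsilon_{\rm A}-\varepsilon_{\rm B}$ & $0.38-\lambda$\\
\hline
\end{tabular}
\end{center}
\end{table}

We can now include the subsurface sites.

\medskip\noindent
{\bf Proposition.} {\it Assume (H1) and (H2), with $w_0>0$ and $\mu_-<s_-<\mu_+$.}
\begin{itemize}
\item[(a)] {\it For $\theta\le\tc$ every ground state has $\tsub=0$.}
\end{itemize}
{\it Assume also (H3), with $s_-\le s_+<\mu_+$, and put $\alpha=(\mu_+-s_+)/(\mu_+-s_-)$.}
\begin{itemize}
\item[(b)] {\it For $\tc<\theta\le\tc+\rho/n$ every ground state has $\tsub\ge\alpha(\theta-\tc)>0$. Every purely on-surface state of the same coverage is higher in energy by at least $\mu_+-s_+$ per atom in excess of $N_C$.}
\end{itemize}
{\it Assume finally that the hypotheses hold in strong form.}
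\begin{itemize}
\item[(c)] {\it For $\tc<\theta<\tc+\alpha\rho/n$ every ground state has $\sigma=C$, so that $\tsub=\theta-\tc$.}
\item[(d)] {\it Let $0<g\le\min\{w_0,(s_--\mu_-)/2\}$. For all $T>0$ and $\mu\le\mu_+-g$,}
\begin{equation}
\bigl|\tsub-\max(\theta-\tc,0)\bigr|\le\left(\frac{n+1}2+\frac zn\right)\exp\left(1-\frac g{k_{\rm B}T}\right).
\label{eq:T}
\end{equation}
\end{itemize}

\noindent
{\it Proof.} A ground state lies on the lower convex hull of the points $(N,E)$. All its configurations therefore minimise $\Omega$ at a common $\mu$, the slope of a supporting line. Moreover, a minimiser at a larger $\mu$ has at least as many atoms as a minimiser at a smaller one, as is seen by adding the two inequalities that express minimality. Fix $\mu^*$ with $\mu_-<\mu^*<s_-$. By (H2), every minimiser at $\mu\le\mu^*$ has $\eta=0$. By Eq.~(\ref{eq:master}), the only minimiser at $\mu^*$ is then $(C,0)$.

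(a) If the ground state has $\mu\le\mu^*$, there is nothing more to prove. If $\mu>\mu^*$, all its configurations have $N\ge N_C$, and $\theta\le\tc$ forces $N=N_C$. They then have energy at most $E(C,0)$, so they also minimise $\Omega$ at $\mu^*$ and coincide with $(C,0)$.

(b) The right-hand side of Eq.~(\ref{eq:master}) is non-negative at $\mu=\mu_+$. Using this for $\eta=0$ and adding (H2), we find for every configuration
\begin{equation}
E(\sigma,\eta)\ge E(C,0)+\mu_+(N-N_C)-(\mu_+-s_-)|\eta| .
\label{eq:lower}
\end{equation}
A mixture of $(C,0)$ and the trial configuration reaches the coverage $\theta$ with mean energy at most $E(C,0)+s_+(\langle N\rangle-N_C)$. Comparison with the average of Eq.~(\ref{eq:lower}) gives both statements.

(c) In the strong form, Eq.~(\ref{eq:master}) shows that every minimiser at a chemical potential between $\mu_-$ and $\mu_+$ has $\sigma=C$. Let $(C,\eta)$ be a minimiser at $\mu'$, with $s_+<\mu'<\mu_+$. By (H2) and (H3),
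\[
(s_--\mu')|\eta|\le\Omega(C,\eta)-\Omega(C,0)\le(s_+-\mu')\rho M ,
\]
whence $|\eta|\ge\rho M(\mu'-s_+)/(\mu'-s_-)$. This tends to $\alpha\rho M$ as $\mu'\to\mu_+$, so we may choose $\mu'$ such that all its minimisers have coverage above $\theta$. Since $\theta>\tc$, the ground state has $\mu^*<\mu<\mu'$, and hence $\sigma=C$.

(d) Put $y=\exp(1-g/k_{\rm B}T)$ and $\mu_1=\mu_-+g$, so that $\mu_1\le s_--g<\mu_+-g$. Suppose first that $\mu_1\le\mu\le\mu_+-g$. Each term $w_{pq}-\mu\nu_{pq}$ is then at least $g$. Let $X_{\rm e}$ and $X_{\rm o}$ be the total numbers of blocks in the slices with even and odd $k$, and let $X=(X_{\rm e}+X_{\rm o})/2$. Then $\bigl||\sigma|-N_C\bigr|\le X$. Exponentiating Eq.~(\ref{eq:master}) and summing over $\eta$, we see that the probability of $\sigma$ is at most $\exp(-gX/k_{\rm B}T)$. The Jensen and Cauchy--Schwarz inequalities give
\[
{\rm e}^{\langle X\rangle}\le\sum_\sigma y^{X}\le\Bigl(\sum_\sigma y^{X_{\rm e}}\Bigr)^{1/2}\Bigl(\sum_\sigma y^{X_{\rm o}}\Bigr)^{1/2}\le(1+y)^{Mn(n+1)/2}.
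\]
In the last step we used that the $M$ slices of either parity partition the on-surface sites, and that the state of a slice is specified by a subset of the $n(n+1)/2$ possible blocks. Thus $|\theta-\tsub-\tc|\le(n+1)y/2$. As $\tsub\ge0$, this implies Eq.~(\ref{eq:T}).

Suppose now that $\mu\le\mu_1$. By (H2), the probability of $\eta$ given $\sigma$ is at most $\exp(-g|\eta|/k_{\rm B}T)$. Jensen's inequality yields $\exp\langle|\eta|\rangle\le(1+y)^{zM}$, so that $\tsub\le zy/n$. Since $\theta$ increases with $\mu$, the two bounds at $\mu_1$ give $\theta-\tc\le(n+1)y/2+zy/n$. Both $\tsub$ and $\max(\theta-\tc,0)$ therefore lie between zero and the right-hand side of Eq.~(\ref{eq:T}). \hfill$\square$

\medskip
We apply this first to the pair model, Eq.~(\ref{eq:pair}), for which $\kappa=0$, $\lambda=V'<0.43$~eV and $s_-=0.07$~eV. For even $n$, rows $1$ and $n-1$ are empty in $C$, so that $W(C,\eta)=0$. The hypotheses hold in strong form, the trial configuration being $C$ with a full \textsc{Octa} row ($\rho=1$, $s_+=s_-$). Table~\ref{tab:blocks} gives $\mu_-<-0.43$~eV, $\mu_+=0.31$~eV and $w_0>0.11$~eV. Hence, for every even $n$ and whatever the values of $V'$ and $W$, the ground states have
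\begin{equation}
\tsub=\max\left(\theta-\tfrac12,\,0\right)\qquad\mbox{for }\ \theta<\tfrac12+\tfrac1n .
\label{eq:even}
\end{equation}

For odd $n$ the table gives $\mu_-<0.05$~eV, $\mu_+=0.46$~eV and $w_0=0.15$~eV, so there is no subsurface oxygen up to $\tc=(n+1)/2n$. The B row is now full in $C$ and may block the \textsc{Octa} sites. For $n\ge5$ this is avoided by inverting the occupation of rows $3,\dots,n-1$. The inversion conserves the number of adatoms, costs 0.15~eV per cell, and leaves rows $1$ and $n-1$ empty. Filling the \textsc{Octa} row then gives (H3) with $\rho=1$ and $s_+=0.22~{\rm eV}<\mu_+$. The threshold of the pair model is thus given by Eq.~(\ref{eq:tc}) for all $n\ne3$. It alternates with the terrace width, being $1/2$, $3/5$, $1/2$ and $4/7$~ML for $n=4,5,6,7$. For $n=3$ we obtain only the lower bound $2/3$~ML.

Equation~(\ref{eq:even}) accounts for both findings of Ref.~\cite{Kokalj}, since $3/8<1/2<3/4$. It also predicts that the order found there for Ag(410) is reversed at higher coverage. Once the T$_2$ row is full, the cost of a B atom rises from $-0.32$ to $0.31$~eV and exceeds that of an \textsc{Octa} atom. At $5/8$~ML the structure A--A + T$_2$--T$_2$ + \textsc{Octa} has $\echemAV=-0.65$~eV. It lies 0.24~eV per ($2\times1$) cell below the best on-surface arrangement of any periodicity.

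Let us now see how other interactions enter (H1). Consider a term that depends on the four sites of an elementary square, has the same value on its two chequerboard fillings, and never falls more than $J$ below this value. A square filled in any other way has at least two defects, and a bond borders at most two squares. Such terms thus contribute at least $-JD$ to $R$. A second-neighbour repulsion $J$ accordingly adds $J$ to $\kappa$, while repulsive three- and four-body terms on a square add nothing.

A uniform terrace interaction of longer, finite range can be averaged with its translate by one bond. It then has the same value on both chequerboards, and departs from it only near a defect. Its contribution to $\kappa$ therefore does not grow with $n$. There remain the terms localised near the steps, including couplings to the subsurface atoms there. A site of a slice can differ from $C$ only if the slice has a vacant A site or a defect. Summing over slices, at most $\Nv+D/2$ sites with a given $\ell$ differ from $C$. A part of the energy that changes by at most $r_\ell$ when one site of row $\ell$ is altered thus adds at most $\sum r_\ell$ to $\lambda$, and half as much to $\kappa$. For all these interactions (H1) holds in strong form, and only the size of $\kappa$ and $\lambda$ is an assumption.

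For even $n$ the permitted size is large. We take $s_-=-0.14$~eV, the lowest subsurface insertion energy in Table~\ref{tab:echem}, \textsc{Tetra} included. As trial configuration we take $C$ with every second \textsc{Octa} site filled ($\rho=1/2$), and $s_+=0.07$~eV. On Ag(210) this is the computed structure, with insertion energy $-0.02$~eV. For larger even $n$ the value is assumed; the first and second on-surface neighbours of the \textsc{Octa} atom are occupied exactly as on Ag(210). If
\begin{equation}
\kappa\le0.09~{\rm eV},\qquad\lambda\le0.45~{\rm eV},
\label{eq:tol}
\end{equation}
Table~\ref{tab:blocks} gives $\mu_-\le-0.23$~eV, $\mu_+\ge0.10$~eV and $w_0\ge0.06$~eV. The threshold then remains exactly $1/2$~ML for every even $n$. This tolerance allows an error of 0.36~eV in the energy of a single vacancy or extra adatom on a terrace.

It is instructive to test the parameters on the two surfaces that were not used to fix them. According to Table~\ref{tab:blocks}, an extra atom can be accommodated on the surface in two ways: inside a terrace, at 0.46~eV, or at the foot of a step, at 0.31~eV. The DFT counterpart of the first is the mean insertion energy between $1/2$ and 1~ML on Ag(100), $2(-0.14)+0.71=0.43$~eV. That of the second is the insertion energy of B on Ag(210), $3(-0.40)-2(-0.80)=0.40$~eV. Both agree to within 0.1~eV and lie well above $s_+$.

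Furthermore, all the remainders of Table~\ref{tab:echem}, including that of the strongly non-additive A--B structure, satisfy (H1) with $\kappa=0.05$~eV and $\lambda=0.30$~eV, well inside the range (\ref{eq:tol}). On Ag(410) this stays true if $E(C,0)$ exceeds $H(C)$ by up to 0.30~eV per ($2\times1$) cell. These constants give $\mu_-=-0.46$~eV, $\mu_+=0.21$~eV and $w_0=0.24$~eV, so that $s_-$ and $s_+$ could lie anywhere between $-0.46$ and $0.21$~eV. For Ag(410), with $s_-=-0.14$~eV, $z=3$ and $g=0.10$~eV, the bound (\ref{eq:T}) is below $2\times10^{-4}$~ML at 105~K, the temperature of the experiments of Ref.~\cite{Vattuone03}.

A finite list of energies supports (H1)--(H3) but cannot prove them for silver. The input also has a stated accuracy of about 0.03~eV per atom \cite{Bonini04}. An error common to all entries cancels in the 0.24~eV margin found on Ag(410), whereas independent errors would make it uncertain by 0.17~eV. The result for odd $n$ is the less robust one. With $s_-=-0.14$~eV, part (a) requires $\kappa<0.075$~eV and $\lambda<0.24$~eV, which the data do not guarantee.

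Finally, the equilibrium considered here allows relaxation of the substrate but no transport of Ag atoms. Faceting, the missing-row reconstruction \cite{Gajdos,Chen} and oxide growth are left out. At $T=0$ subsurface oxygen requires $\mu\ge s_-$. Our value of $s_-$ lies above the chemical potential, $-0.39$~eV, at which bulk Ag$_2$O becomes stable in DFT \cite{Gajdos}. The mixed phases are therefore to be regarded as metastable precursors of the oxide, as proposed for close-packed surfaces in Refs.~\cite{Todorova02,Todorova05}.

\section{Conclusions}
\label{sec:Conclusions}

Within the lattice gas considered here, oxygen goes subsurface on Ag($n$10) exactly when the c($2\times2$) overlayer anchored at the step edge is complete, with the case $n=3$ left open. For all even $n$ this happens at $1/2$~ML, and the value is not shifted by many-body corrections in the range (\ref{eq:tol}). Ag(410) and Ag(210) thus share the same threshold. If the model applies, a subsurface signal below $1/2$~ML at low temperature on either surface must be of kinetic origin, or involve species or defects not included here.

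The prediction for Ag(410) can be tested by DFT in a ($2\times1$) cell at $5/8$~ML, where A--A + T$_2$--T$_2$ + \textsc{Octa} should be more stable than any on-surface structure. Since its local geometry is that of the mixed phase on Ag(210), we also expect, without having calculated it, a vibration close to the 55~meV mode of Ref.~\cite{Bonini05}.

\end{document}
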